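\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\begin{document}

\title{Asymptotic Optimality of Best Fit in Dynamic Storage Allocation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the best fit rule wastes a vanishing fraction of memory in steady state. Items arrive at Poisson rate $r$, stay for exponential times and are never moved. Their sizes may follow any distribution on finitely many integers, or any bounded, almost everywhere continuous density on a compact subinterval of $(0,\infty)$. The total length of the holes below the highest occupied address has mean $o(r)$, and it exceeds $\epsilon r$ with exponentially small probability. We view the memory in use as a loss system coupled to a stationary infinite server queue. Looking backwards in time, we show that typical input rules out losses whenever there is spare capacity of order $r$.
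\end{abstract}

\section{Introduction}

We show that best fit is asymptotically optimal in the classical stochastic model of dynamic storage allocation. As the arrival rate grows, the memory it needs is, to first order, the total size of the items stored. To our knowledge, this has not been proved before for ordinary best fit with items of more than one size.

In dynamic storage allocation, each arriving item must be given an interval of a linear memory, which it keeps until it departs. Departures leave holes, and a hole serves only those requests that fit in it. The two standard rules are first fit, which takes the leftmost adequate hole, and best fit, which takes the shortest. Both are discussed and simulated by Knuth \cite[Section 2.5]{Knuth}. Best fit is close to the worst possible rule against an adversary \cite{Robson}, but it fragments memory very little in experiments \cite{Wilson}. Explaining such behavior in a stochastic model is an old problem; see the survey \cite{Coffman}.

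Coffman, Kadota and Shepp \cite{CKS1} proved that first fit is asymptotically optimal for items of one size, and conjectured in \cite{CKS2} that this extends to general sizes. Ernst, Stolyar and Wang \cite{ESW} proved that, for discrete sizes, the first fit configuration becomes sorted and gap-free on the fluid scale. The closest work on best fit is that of Coffman and Leighton \cite{CL}. They showed that every rule wastes $\Omega(\sqrt{r\log\log r})$ space. They also designed an aligned variant of best fit, whose placements are tied to a partition of the memory, and bounded its waste by $O(\sqrt r\log^{3/4}r)$. Ordinary best fit has no such partition. Its holes split and merge without restriction, and it does not sort the items by address.

Our setting has a parallel in the treatment of loss systems by Blanchet and Dong \cite{BD}. They drive a loss system and a stationary infinite server queue with the same customers and look backwards from time zero. A stretch on which the infinite server queue stays near its fluid limit is then free of losses, whatever the earlier state of the loss system. In our setting the resident items form the infinite server queue, and a loss is a request that fits in no hole. The new difficulty is that spare capacity alone does not prevent losses, because it may be scattered in short holes. We show that it cannot stay scattered.

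Our contributions are the following.
\begin{itemize}
\item[1)] Under best fit, the wasted space is $o(r)$ in mean and with exponentially high probability, for both discrete and continuous sizes. (See Theorem \ref{th:main}.)
\item[2)] It is exponentially unlikely that the holes have total length of order $r$ while some request would fit in none of them. (See Theorem \ref{th:frag}.)
\end{itemize}

Two ingredients have precedents. Lemma \ref{lm:bal} is a smoothed form of the up-right matching argument in \cite{CL,LS}. Merging gaps through a prescribed finite sequence of arrivals and departures is in the spirit of the first fit analysis in \cite{ESW}.

Section \ref{sec:main} describes the model, the results and the strategy. Section \ref{sec:local} develops the local estimates, and Section \ref{sec:proof} proves the theorems. Two lemmas needed only for continuous sizes are proved in the Appendix.

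\section{Strategy and main results}\label{sec:main}

\subsection{Description of the system}

Requests arrive as a Poisson process of rate $r$. Their sizes are i.i.d.\ with law $H$ and mean $\mu$, and their lifetimes are independent exponentials of mean one. The memory is $[0,\infty)$. Let $N(t)$ be the number of resident items, $V(t)$ their total size and $L(t)$ the right end of the top (rightmost) item, with $L=0$ if there is none. A \emph{hole} is a maximal free interval of positive length in $[0,L(t)]$. The \emph{wasted space} is $W=L-V$.

Order the holes by length, and from left to right among equal lengths. Best fit places a request at the left end of the first hole that is long enough. What is left of that hole is the \emph{remainder}. If no hole is long enough, the request \emph{overflows} and is placed at $L$.

A \emph{transition} is an arrival or a departure. A hole is \emph{altered} when it receives a request or an adjacent item departs. The \emph{span} of an item other than the top one is its size plus the lengths of the adjacent holes. We write $Y_x(t)$ for the number of holes of length at least $x$.

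The residents form an $M/M/\infty$ queue marked by sizes, and the system regenerates whenever this queue empties. We work throughout with the resulting stationary version on $\mathbb R$. The following assumption is always in force.

\begin{assumption}\label{as}
$H$ is concentrated on $[a,b]$ with $0<a\le b<\infty$, and either
\begin{itemize}
\item[(i)] $H$ is concentrated on the integers, or
\item[(ii)] $H$ has a bounded density $f$ that is continuous almost everywhere.
\end{itemize}
\end{assumption}

In case (ii), $H$-almost every point has a neighborhood on which $f$ is bounded away from zero.

\subsection{Main results for best fit}

\begin{theorem}\label{th:main}
As $r\to\infty$, $EW=o(r)$, and so $EL\sim\mu r$. Moreover, for each $\epsilon>0$ there is $c>0$ such that $P(W>\epsilon r)\le e^{-cr}$ for all large $r$.
\end{theorem}

Every allocation rule has $EL\ge EV=\mu r$, so this is optimal to first order. Theorem \ref{th:main} is deduced from the next result, which says that spare capacity prevents losses.

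\begin{theorem}\label{th:frag}
For each $\epsilon>0$ there is $c>0$ such that
\[
P(W\ge\epsilon r,\ Y_b=0)\le e^{-cr}\qquad\text{for all large }r.
\]
\end{theorem}

\begin{remark}
We obtain no rate in $EW=o(r)$. We also do not cover unbounded sizes, or sizes accumulating at zero, such as the uniform law on $[0,1]$. For an arbitrary bounded law, case (i) does apply once requests are rounded up to multiples of a unit $u$. The waste, including rounding, then has mean at most $(u+o(1))r$.
\end{remark}

\subsection{Scenarios and the basic strategy}

We prove Theorem \ref{th:frag} by contradiction, using the following language.

\begin{definition}
A \emph{scenario} is a sequence of rates $r\to\infty$ together with events $\Omega_r$ such that $\log P(\Omega_r)=o(r)$. To \emph{refine} it is to pass to a subsequence and to smaller events that still form a scenario.
\end{definition}

Within a scenario, all asymptotic statements are uniform over the outcomes in $\Omega_r$, so they survive refinement. A count is \emph{macroscopic} if it is at least $cr$ for some $c>0$ and all large $r$. A diagonal argument permits countably many refinements. We refine without further comment in order to use three facts.

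\begin{itemize}
\item[(S1)] An object with $e^{o(r)}$ possible values can be made deterministic. Hence bounded variables, and empirical laws on a compact set, can be made to converge. In particular, any count is either $o(r)$ or macroscopic.
\item[(S2)] The infinite server queue follows its fluid limit. Locally uniformly in time, and uniformly over intervals $J$, there are $rH(J)+o(r)$ residents with size in $J$. An interval of time of length $\tau$ contains $\tau r+o(r)$ arrivals and $\tau r+o(r)$ departures.
\item[(S3)] Suppose an adapted process moves only at transitions, by bounded jumps determined by the past and the transition. Then its increments equal its integrated drift plus $o(r)$, locally uniformly in time.
\end{itemize}

Fact (S1) is the pigeonhole principle. For (S2) and (S3), an error of $\epsilon r$ on a bounded time interval has probability at most $e^{-cr}$. This follows from Poisson tail bounds on a finite grid of times and sizes, and from the exponential martingale inequality applied until $N$ exceeds $2r$. Such events can be removed from $\Omega_r$, with $\epsilon$ tending slowly to zero. All families of holes or items below are selected by nonanticipating rules, so (S3) applies to them.

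Let $\mathcal X$ consist of $b$ and the positive rationals. We have $Y_x\le N$, and a transition changes $Y_x$ by at most one. We may therefore assume that
\[
Y_x(t)/r\to y_x(t)\qquad\text{locally uniformly in }t\le0,\text{ for each }x\in\mathcal X,
\]
where $y_x$ is $2$-Lipschitz. Call $y$ the \emph{profile} of the scenario. By diagonalization, the set of all profiles is compact under locally uniform convergence of each coordinate. By stationarity, it is closed under the shifts $y(\cdot)\mapsto y(\cdot-T)$, $T\ge0$.

\begin{definition}
A scenario is \emph{stalled at} $m\in(0,b]$ if $\inf_{t\le0}y_x(t)>0$ for all $x<m$ in $\mathcal X$, and $y_z\equiv0$ for all $z>m$ in $\mathcal X$. An item or request is then \emph{small} if its size is at most $m$, and \emph{large} otherwise.
\end{definition}

The proof has two parts. If Theorem \ref{th:frag} fails, a stalled scenario exists. In a stalled scenario, however, a hole of length close to $m$ can be carried to the right past a large item: the item departs and is replaced by one of nearly the same size. Repeating this brings macroscopically many such holes up against a small item or another hole. Either encounter produces holes longer than $m$, which is a contradiction.

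\section{Local estimates}\label{sec:local}

\subsection{The balance between holes and requests}

In an infinite server queue, items of each size depart as fast as they arrive. Our first lemma shows that best fit preserves this balance.

\begin{lemma}\label{lm:bal}
In any scenario the following hold, where $I$ is a bounded time interval.
\begin{itemize}
\item[(a)] $y_z(t')\ge e^{-4(t'-t)}y_z(t)$ for $t\le t'\le0$ and $z\in\mathcal X$.
\item[(b)] If $Y_z=o(r)$ on $I$, then only $o(r)$ requests in $I$ overflow or leave a remainder of length at least $z$.
\item[(c)] Given $a\le x<z$ and $\kappa,\epsilon'>0$, there is a constant $A$, independent of $I$, with the following property. Suppose that throughout $I$ we have $Y_z=o(r)$ and at least $\kappa r$ items have size at most $x$ and span at least $z$. Then $Y_x-Y_z\le A$ on $I$, outside a set of times of measure $\epsilon'|I|+o(1)$.
\end{itemize}
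\end{lemma}

\begin{proof}
Fix $\epsilon>0$. Choose levels $\min(a,z)=x_0<\dots<x_k=z$ such that each $H((x_{i-1},x_i))\le\epsilon$. For part (c), include $x$ among them. Write $Y^i=Y_{x_i}$. Let $\Pi_i$ count the items with size less than $x_i$ and span at least $x_i$. Let $B_i$ be the $H$-measure of the requests that would currently overflow or leave a remainder of length at least $x_i$.

At most $2Y^i+1$ items are the top item or are adjacent to a hole counted by $Y^i$. The departure of any other item raises $Y^i$ by one if its span is at least $x_i$, and otherwise leaves it unchanged. By (S2), departures therefore give $Y^i$ a drift of at least
\[
rH([x_i,\infty))+\Pi_i-4Y^i-o(r).
\]
Requests counted by $B_i$ do not lower $Y^i$. If some hole has length in $[x_{i-1},x_i)$, then requests of size at most $x_{i-1}$ neither lower $Y^i$ nor count in $B_i$. In that case, and also when $i=0$, the total drift of $Y^i$ is at least
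\begin{equation}\label{eq:drift}
\Pi_i+rB_i-4Y^i-\epsilon r-o(r).
\end{equation}
Otherwise call $i$ \emph{empty}. Then $Y^i=Y^{i-1}$, and (\ref{eq:drift}) holds with $r$ in place of $\epsilon r$.

Choose $K$ with $ke^{-\epsilon K}\le\epsilon$ and set
\[
M=-\frac1\epsilon\log\sum_{i=0}^k e^{-\epsilon(Y^i+Ki)},\qquad
w_i=e^{-\epsilon(Y^i+Ki-M)}.
\]
The weights $w_i$ sum to one. An empty index has $w_i=e^{-\epsilon K}w_{i-1}$, so the empty indices have total weight at most $\epsilon$. Since $Y^i\ge Y_z$ and $w_i\le e^{\epsilon Kk-\epsilon(Y^i-Y_z)}$, both $M$ and $\sum_iw_iY^i$ equal $Y_z+O(1)$.

The jumps of $M$ are at most one in absolute value. By Hoeffding's lemma, $\Delta M\ge\sum_iw_i\Delta Y^i-\epsilon/2$. Transitions occur at rate $2r+o(r)$, so (S3) gives
\begin{equation}\label{eq:bal}
Y_z(t')-Y_z(t)\ge\int_t^{t'}\Big[\sum_iw_i(\Pi_i+rB_i)-4Y_z-3\epsilon r\Big]du-o(r).
\end{equation}
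Dropping the sum and letting $\epsilon\to0$ proves (a). Since $B_i\ge B_k$, the hypothesis of (b) gives $\int_IB_k=o(1)$, and (b) follows from (S3).

In (c), $\Pi_i\ge\kappa r$ whenever $x_i>x$. By (\ref{eq:bal}), the total weight of these indices exceeds $1/2$ for at most $6\epsilon|I|/\kappa+o(1)$ units of time. At all other times some $x_i\le x$ has $w_i\ge1/(2k+2)$, and then
\[
Y_x\le Y^i\le Y_z+Kk+\epsilon^{-1}\log(2k+2).
\]
Take $\epsilon=\kappa\epsilon'/6$.
\end{proof}

\begin{lemma}\label{lm:stall}
If Theorem \ref{th:frag} fails, there is a stalled scenario. In case (i), $m$ is an integer and $\inf_ty_m(t)>0$.
\end{lemma}

\begin{proof}
For some $\epsilon>0$ there is a scenario with $W(0)\ge\epsilon r$ and $Y_b(0)=0$. Lemma \ref{lm:bal}(a) gives $y_b\equiv0$.

Let $W'$ be the sum of the hole lengths, each truncated at $2b$. Then $V+W'$ increases only when a request overflows or enters a hole longer than $2b$, and it increases by at most $b$. By Lemma \ref{lm:bal}(b) and (S2), $W'(t)\ge\epsilon r-o(r)$ for each $t\le0$. Also $W'\le xN+2bY_x$. Hence, for a fixed rational $x_*\in(0,\epsilon/2]$, we have $y_{x_*}(t)\ge\epsilon/(4b)$ for all $t\le0$.

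Let $\mathcal S$ be the set of profiles that satisfy this last bound and $y_b\equiv0$. It is nonempty, compact and closed under shifts. Put
\[
m=\inf\{z\in\mathcal X:\ y_z(0)=0\text{ for some }y\in\mathcal S\}\in[x_*,b].
\]
By compactness, some $y\in\mathcal S$ has $y_z(0)=0$ for all $z>m$, and then $y_z\equiv0$ by Lemma \ref{lm:bal}(a). For $x<m$, compactness bounds the value at time zero of the $x$-coordinate away from zero on $\mathcal S$. Shifting gives $\inf_ty_x(t)>0$. In case (i) all hole lengths are integers, which gives the last assertion.
\end{proof}

\emph{From now on we work in a stalled scenario, at negative times.} For each $z>m$ and each bounded time interval, $Y_z=o(r)$ and
\begin{itemize}
\item[(F1)] only $o(r)$ requests leave a remainder of length at least $z$;
\item[(F2)] at any given time, only $o(r)$ small items have span at least $z$.
\end{itemize}
Fact (F1) is Lemma \ref{lm:bal}(b). Suppose (F2) fails. Then macroscopically many of the items in question have size at most $x$, where $x=m$ in case (i), and $x$ is some rational below $m$ in case (ii). Most of them keep their spans for a short time. Lemma \ref{lm:bal}(c) then contradicts the fact that $Y_x$ is macroscopic.

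These bounds also hold for $z=z_r$ decreasing slowly enough to $m$, and $H((m,z_r))\to0$. Consequently, for any starting time $t_0$:
\begin{itemize}
\item[(F3)] with $o(r)$ exceptions, no large request enters a hole present at $t_0$, a remainder, or a hole left by a small item whose span has not changed since $t_0$.
\end{itemize}

\subsection{Replacing a large item}

A \emph{family of sites} at time $t_0$ consists of closed memory intervals of uniformly bounded length, such that no resident touches two of them. Each site contains a \emph{designated} item and the holes adjacent to it.

A site is \emph{disturbed} when an item touching it departs or a request is placed in it. If its first disturbance is the departure of the designated item, the resulting hole is called \emph{vacated} until it is altered.

A transition disturbs a bounded number of sites. So, for small $\tau$, at least half of a macroscopic family stays undisturbed during $[t_0,t_0+\tau]$. A bounded number of items touch a site at any time. By (S3), at most $O(\tau^2)r+o(r)$ sites see two departures during this interval.

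\begin{lemma}\label{lm:fill}
Suppose a macroscopic family of sites at time $t_0$ has large designated items, whose spans exceed their sizes by at least $\eta>0$. Then there are a macroscopic subfamily, a number $s^*$ and a constant $c>0$ with the following properties.
\begin{itemize}
\item[(1)] Each designated size $s$ in the subfamily satisfies $s\le s^*\le s+\eta/2$. In case (i), $s=s^*$. In case (ii), $f$ is bounded away from zero near $s^*$.
\item[(2)] For every small $\tau$, during at least $c\tau$ units of time in $[t_0,t_0+\tau]$, the first hole of length at least $s^*$ is a vacated hole of the subfamily.
\end{itemize}
\end{lemma}

At the times in (2), that hole receives any request whose size lies between $s^*$ and its length. This includes all sizes in $[s^*,s^*+\eta/4]$, a set of positive $H$-measure.

\begin{proof}
In case (i), keep macroscopically many sites with a common designated size $s_*=s^*$. In case (ii), (S2) lets us choose $s_*<s^*\le s_*+\eta/4$ so that $f$ is bounded away from zero near $[s_*,s^*]$ and macroscopically many designated sizes lie in $(s_*-\eta/4,s_*]$; keep those sites. In both cases $H([s_*,s^*])>0$, and all spans are at least $s^*+\eta/2$, where $s^*>m$.

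For any macroscopic subfamily, vacated holes are created at a rate of order $r$. Only $o(r)$ are present at a time, so only $o(r)$ are altered by departures. Thus all but $o(r)$ of them receive a request.

We now choose a level $h_0>s^*$ and the final subfamily.
\begin{itemize}
\item In case (i), keep sites with a common span $h_0$.
\item In case (ii), if the limiting law of the spans has no atom, let $h_0$ be a median and keep the sites with span below $h_0$.
\item In case (ii), if this law has an atom, keep the sites with span in an interval $(h_0,h_1)$ around it. Take the interval so short that $rH((h_0,h_1))$ is less than half the rate at which these sites are vacated.
\end{itemize}
Each choice has two consequences. First, macroscopically many items have size at most $s_*$ and span at least $h_0$ throughout a short interval. Second, at least $c_1\tau r$ requests in $[t_0,t_0+\tau]$ enter a vacated hole that is preceded only by holes shorter than $h_0$. Here $c_1>0$ does not depend on $\tau$. For the third choice, these are the requests of size at most $h_0$ that enter vacated holes.

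Let $D(t)$ be the total length of the holes that have length at least $s_*$ and precede the first vacated hole. Put $D=\infty$ if no hole is vacated. Let $T(d)$ be the time spent in $\{D\le d\}$ during $[t_0,t_0+\tau]$.

By the second consequence and (S3), $D\le h_0(Y_{s_*}-Y_{h_0})$ for at least $c_1\tau-o(1)$ units of time. By the first consequence and Lemma \ref{lm:bal}(c), there is a constant $A$, independent of $\tau$, with $T(Ah_0)\ge c_1\tau/2$.

Let $T^*$ be the time spent in the states described in (2). In any other state with $D\le d$, a request of size in $[s_*,s^*]$ enters a hole that precedes the first vacated one, and lowers $D$ by at least $a$. Each such request, except possibly the last, is followed by a transition made from a state with $D\le d-a$. Transitions occur at rate at most $3r$, so (S3) gives
\[
3T(d-a)\ge H([s_*,s^*])\,(T(d)-T^*)-o(1).
\]
Since $T(d)=0$ for $d<0$, a bounded number of iterations yields $T^*\ge c\tau$.
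\end{proof}

\subsection{Holes with continuously distributed lengths}

A hole that has been moved must survive long enough to be moved again. In case (i), the tie-breaking rule protects it. In case (ii), it must be protected by slightly shorter holes. Call the intervals $[j/r,(j+1)/r)$, $j\in\mathbb Z$, \emph{cells}.

Consider a family of at least $\rho r$ holes at time $t_0$, with lengths at most $b+1$ and in distinct cells. Fix $\alpha>0$ and an integer $q\ge1/\alpha$. A length $z$ is \emph{guarded} if at least $\alpha q$ holes of the family have lengths in $[z-2q/r,z)$; those holes are its \emph{guards}.

After each transition in $[t_0,t_0+\tau]$, we may \emph{mark} one hole whose length is \emph{available}. This means that its length is guarded, and is more than $2q/r$ away from the length of every earlier marked hole and of every family hole altered so far.

\begin{lemma}\label{lm:guard}
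In case (ii) the following hold for large $r$, with implied constants independent of $\alpha$, $q$ and $\tau$.
\begin{itemize}
\item[(1)] All but $O(\alpha)r$ holes of the family have guarded lengths. If $\alpha$ is small, the guarded lengths have Lebesgue measure at least $\rho/2$.
\item[(2)] At each time, the guarded lengths that are unavailable have measure $O(q\tau)$ and account for $O(q\tau)r$ holes of the family.
\item[(3)] At most $O(1/(\alpha q)+q\tau)\,\tau r$ marked holes are altered by time $t_0+\tau$.
\end{itemize}
\end{lemma}

To use this lemma we need a supply of holes in distinct cells.

\begin{lemma}\label{lm:spread}
In case (ii), let $0<x_0<m$. After refinement, there is a time $t<0$ at which the hole lengths in $[x_0,b+1]$ occupy macroscopically many cells.
\end{lemma}

Both proofs are given in the Appendix.

\section{Analysis of the wasted space}\label{sec:proof}

\subsection{Spare capacity prevents losses (Proof of Theorem \ref{th:frag})}

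By Lemma \ref{lm:stall}, it suffices to show that a stalled scenario cannot exist. Put $\delta=\min(a,m,1)/2$. An \emph{obstacle} is a small item, a hole of length at least $\delta$, or the free space above $L$. The \emph{rank} of a hole is the number of large items between it and the first obstacle to its right. Holes shorter than $\delta$ cannot receive requests. An obstacle hole that receives a small request is replaced by an obstacle with the same left end.

Call a macroscopic family of holes at a negative time \emph{good} if
\begin{itemize}
\item in case (i), all its holes have length $m$;
\item in case (ii), its lengths lie in distinct cells and in $[m-\delta',b+1]$, for some fixed $\delta'\in(0,\delta)$.
\end{itemize}
In case (i) we set $\delta'=\delta/2$. A good family exists by Lemma \ref{lm:stall} or Lemma \ref{lm:spread}. Its holes are themselves obstacles, so their ranks sum to at most $N$. Hence it has a good subfamily of a fixed common rank.

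Let $n$ be the least common rank of a good family in any refinement, and take such a family, at time $t_0$. If $n=0$, each of its holes is adjacent to a small item of span at least $m-\delta+a\ge m+a/2$, apart from a bounded number near the top. This contradicts (F2). Thus $n\ge1$.

Attach to each hole the interval from its left end to the left end of the $(n+2)$-th item on its right. Discard the $o(r)$ intervals that do not exist or contain a hole longer than $b+1$. After thinning, the others form a macroscopic family of sites. In a site, let $x$ be the length of the given hole, $s$ the size of the first item on its right, and $g\ge0$ the length of the gap after that item. Passing to a macroscopic subfamily, we are in one of three cases.

\medskip\noindent\textbf{Case 1: $g\ge\delta$.} Designate the first item and apply Lemma \ref{lm:fill} with $\eta=\delta-\delta'$. By (S3), macroscopically many vacated holes receive a request of size at most $s+3\eta/4$. Each leaves a remainder of length at least
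\[
x+g-3\eta/4\ge m+\eta/4.
\]
This contradicts (F1).

\medskip\noindent\textbf{Case 2: $g=o(1)$.} Designate the first item. We construct a good family of rank $n-1$, contradicting the choice of $n$.

In case (i), $g=0$. Set aside the left half of the family and apply Lemma \ref{lm:fill} to the right half. During $[t_0,t_0+\tau]$, at least $\kappa\tau r$ vacated holes receive a request of size exactly $s$, where $\kappa>0$ does not depend on $\tau$. Each leaves a remainder of length $m$.

For small $\tau$, some hole of the left half stays unaltered throughout. It precedes all these remainders, so none of them receives a request. Discard the $O(\tau^2)r+o(r)$ sites with a second departure, and the exceptions in (F3). At time $t_0+\tau$, the remaining remainders have rank $n-1$. They are macroscopic in number if $\tau$ is small.

In case (ii), the limiting law of $x$ has no atoms, because the lengths lie in distinct cells. By (S2), the limiting law of $s$ is absolutely continuous with respect to $H$. We can therefore find $\eta\in(0,\delta)$, $x_1>m-\delta$, $s_1$ and $f_0>0$ such that $f\ge f_0$ on $(s_1,s_1+3\eta)$ and macroscopically many sites have
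\[
x\in(x_1,x_1+\eta),\qquad s\in(s_1,s_1+\eta).
\]
Choose $x_2<x_3$ in $(x_1,x_1+\eta)$ so that macroscopically many of these sites have $x<x_2$, and macroscopically many have $x>x_3$. Use the holes of the first group as the family in Lemma \ref{lm:guard}. Apply Lemma \ref{lm:fill} to the second group, with parameter $x_3-x_2$.

A guarded length $z$ lies in $(x_1,x_2+o(1))$. A vacated hole has length $h=x+s+g$. For large $r$, it follows that
\[
s^*\le h-z<s_1+3\eta.
\]
So, at each time described in Lemma \ref{lm:fill}(2), a request of size $h-z$ enters the vacated hole and leaves a remainder of length $z$. The density of such requests is at least $f_0$. Mark the remainder whenever $z$ is available.

Fix $\alpha$ small. When $q\tau$ is small, Lemma \ref{lm:guard}(1)--(2) bounds the measure of the available lengths from below. Hence at least $\kappa\tau r$ holes are marked, with $\kappa>0$ independent of $q$ and $\tau$. Discard the marked holes that are altered, the sites with a second departure, and the exceptions in (F3). At least
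\[
\big(\kappa-O(1/(\alpha q)+q\tau)\big)\tau r-o(r)
\]
marked holes remain at time $t_0+\tau$. Taking $q$ large and then $\tau$ small makes this macroscopic. These holes are longer than $x_1$, lie in distinct cells and have rank $n-1$, as required.

\medskip\noindent\textbf{Case 3: $g_0\le g<\delta$ for a constant $g_0>0$.} This occurs only in case (ii). We close the gap while keeping the given hole in place. Designate the \emph{second} item of each site, and let $s_2$ be its size.

If $n=1$, this item is small. Call a site \emph{successful} when it is vacated. By (F3), from then until another departure, the first item is immediately followed by a hole of length at least $a$ or by a small item, with $o(r)$ exceptions.

If $n\ge2$, this item is large. Apply Lemma \ref{lm:fill} with $\eta=g_0$. Call a site successful when its vacated hole receives a request of size in $[s^*,s^*+g_0/4]$. The new item is large and adjacent to the first item. Its size is less than $s_2+g$, so the gap after it has grown. Thus the rank of the given hole has not increased.

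In both situations there are at least $\kappa\tau r$ successes in $[t_0,t_0+\tau]$, with $\kappa>0$ independent of $\tau$. Now apply Lemma \ref{lm:guard} to the given holes of the sites in use. Mark the given hole of a site at the moment the site is vacated, provided its length is available.

Each site is vacated at rate at most one. By parts (1) and (2) of that lemma, $O(\alpha+q\tau)\tau r$ sites are vacated without being marked. By part (3), and after discarding second departures and the exceptions in (F3), at least
\[
\big(\kappa-O(\alpha+1/(\alpha q)+q\tau)\big)\tau r-o(r)
\]
successful sites still have their given hole unaltered at time $t_0+\tau$. Choose $\alpha$ small, then $q$ large, then $\tau$ small. We obtain a good family with ranks at most $n$, in which $g=0$ or $g\ge\delta$. By minimality it has a good subfamily of rank $n$, to which Case 1 or Case 2 applies.

\medskip
Every case leads to a contradiction, which proves Theorem \ref{th:frag}. \qed

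\subsection{The highest occupied address (Proof of Theorem \ref{th:main})}

In stationarity, $L$ crosses a level $x\ge0$ upwards and downwards at the same rate. An upcrossing requires an overflow, and hence $Y_b=0$ and $x-b<L\le x$. If $x<L\le x+a$, the departure of the top item causes a downcrossing, and this occurs at rate one. Therefore
\[
P(x<L\le x+a)\le rP(Y_b=0,\ x-b<L\le x).
\]
Integrating over $x\ge\ell$ gives
\begin{equation}\label{eq:cross}
P(L\ge\ell+a)\le\frac{rb}{a}\,P(Y_b=0,\ L>\ell-b).
\end{equation}

Take $\ell=(\mu+2\epsilon)r+b$. The event $\mathcal B$ on the right implies either $V>(\mu+\epsilon)r$, or $W\ge\epsilon r$ and $Y_b=0$. The variable $V$ is compound Poisson with bounded summands. Together with Theorem \ref{th:frag}, this shows that $P(\mathcal B)$ is exponentially small in $r$.

For large $r$, the event $W>4\epsilon r$ implies $L\ge\ell+a$ or $V<(\mu-\epsilon)r$. This proves the probability bound.

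Finally, $Y_b=0$ implies $L\le2bN$. Integrating (\ref{eq:cross}) once more and using the Cauchy--Schwarz inequality,
\[
E(L-\ell-a)^+\le\frac{rb}{a}\,E[2bN;\mathcal B]\longrightarrow0.
\]
Thus $\limsup EL/r\le\mu+2\epsilon$ for every $\epsilon>0$. Since $EV=\mu r$, we conclude that $EW=o(r)$. \qed

\appendix

\section{Proof of Lemma \ref{lm:guard}}

Group the cells into blocks of $q$ consecutive cells. Only $O(r/q)$ blocks meet $[0,b+1]$. Within a block, all but the $\lceil\alpha q\rceil$ shortest family holes have guarded lengths. This proves the first assertion of (1).

For small $\alpha$, the blocks with at least $\alpha q$ family holes contain at least $\rho r/2$ of them. There is at most one per cell, so these blocks have total length at least $\rho/2$. Every length in the block immediately above such a block is guarded. This completes (1).

There are at most $3\tau r$ transitions. Each alters at most two holes and marks at most one. It therefore makes unavailable a set of measure $O(q/r)$, which contains $O(q)$ family lengths. This proves (2).

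For (3), note that different marked holes have disjoint sets of guards, all unaltered at the time of marking. Say that a marked hole of length $z$ is \emph{breached} if, after its marking, one of the following happens:
\begin{itemize}
\item a request of size in $[z-2q/r,z]$ arrives;
\item an item departs next to the hole, or next to one of its unaltered guards.
\end{itemize}
Since $f$ is bounded, breaches occur at rate $O(q)$ per marked hole. There are at most $3\tau r$ marks, so by (S3) only $O(q\tau^2)r$ are breached.

A marked hole that is not breached can be altered only by a request smaller than all its guards. Best fit gives it such a request only after each of its guards has received a request. There are at most $2\tau r$ requests, so this happens to at most $2\tau r/(\alpha q)$ marked holes. \qed

\section{Proof of Lemma \ref{lm:spread}}

Let $\mathcal H(t)$ be the set of holes with length in $[x_0,b+1]$. Since the scenario is stalled, there is $\rho>0$ such that $|\mathcal H(t)|\ge\rho r$ for each $t\le0$ and all large $r$. Choose $\tau\in(0,1)$, depending only on $\rho$, so that at least $\rho r/2$ of these holes stay unaltered during $[t,t+\tau]$.

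Call a hole of $\mathcal H(t)$ \emph{erased} if its first alteration occurs in $[t,t+\tau]$ and is the departure of its right neighbor. By (S3), at least $\rho\tau r/3$ holes are erased. Fix an integer $T>12/(\rho\tau)$.

Suppose the lemma is false. Then the lengths in $\mathcal H(-T),\dots,\mathcal H(-1)$ occupy $o(r)$ cells. Let $E_0$ be the union of these cells and their reflections about zero. There are $e^{o(r)}$ possibilities for $E_0$, so by (S1) we may take it to be deterministic. Its measure $|E_0|$ tends to zero. Define the symmetric sets
\[
E_{j+1}=E_j\cup\Big\{z:\ |E_j\cap[z-\ell,z+\ell]|>\ell\,|E_j|^{1/2}\text{ for some }\ell>0\Big\}.
\]
By the Hardy--Littlewood maximal inequality, $|E_j|\to0$ for each fixed $j$. Fix a large integer $n_0$ and put
\[
\eta_0=\min(a,x_0,1)/3,\qquad \eta=\eta_0/n_0,\qquad D=b+2.
\]

\medskip\noindent\emph{Exceptional placements.} An \emph{endpoint} is the origin or an end of a resident item. Exact fits have probability zero, so a placement in a hole $(u,v)$ creates exactly one new endpoint $w\in(u,v)$. Call $v$ the \emph{parent} of $w$, with $v=\infty$ for an overflow. Any interval of length $2D+b$ contains at most $K$ endpoints, where $K$ depends only on $a$ and $b$.

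The placement is \emph{exceptional} if, for some $j<n_0$ and some existing endpoint $e$ with $|w-e|\le D$,
\[
w-e\in E_j,\qquad\text{and either }v-w>\eta\text{ or }v-e\notin E_{j+1}.
\]
We claim that only $o(r)$ placements in $[-T,0]$ are exceptional.

List the holes of length at most $b$ in best fit order, and let $\ell_i$ be the difference between the $i$-th length and the previous one (taken as zero for $i=1$). The $i$-th hole receives exactly those requests that would leave it a remainder in $[0,\ell_i)$, and $\sum_i\ell_i\le b$. All other requests go to one further hole, or overflow.

Fix $i$, $j$ and $e$. If $v-e\notin E_{j+1}$, the request sizes giving $w-e\in E_j$ have measure at most $\ell_i|E_j|^{1/2}$. If $v-e\in E_{j+1}$, an exceptional placement requires $\ell_i>\eta$. This holds for at most $b/\eta$ indices, and each contributes measure at most $|E_j|$. The same bound $|E_j|$ applies to the one further destination. So exceptional placements occur at rate at most
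\[
rK\|f\|_\infty\sum_{j<n_0}\Big(b|E_j|^{1/2}+(b/\eta+1)|E_j|\Big)=o(r),
\]
and the claim follows from (S3).

\medskip\noindent\emph{Tracing endpoints backwards.} Let $t\in\{-T,\dots,-1\}$. Call $(u,v)\in\mathcal H(t)$ \emph{calm} if fewer than $n_0$ placements in $[-T,0]$ create an endpoint within distance $D$ of $v$, and none of them is exceptional. There are at most $2Tr$ placements, each within distance $D$ of at most $K$ such points $v$. Hence at most $2KTr/n_0+o(r)$ holes of $\mathcal H(t)$ are not calm.

For a calm hole, start with the pair $(u,v)$, whose difference lies in $E_0$. As long as a member of the current pair was created after time $-T$, replace the younger member by its parent. The older member was present at that creation.

By induction, the $j$-th replacement concerns a placement within distance $D$ of $v$, which is therefore not exceptional. It moves one member to the right by at most $\eta$ and leaves the difference in $E_j$. The replacements use distinct placements, so there are fewer than $n_0$ of them.

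Following the ancestors of $v$, we conclude that
\begin{equation}\label{eq:anc}
[v,v+\eta_0]\text{ contains an endpoint at every time in }[-T,t].
\end{equation}

\medskip\noindent\emph{Counting.} Assign to each calm erased hole $(u,v)\in\mathcal H(t)$ an endpoint of time $-T$ lying in $[v,v+\eta_0]$. We show that this assignment is injective, jointly over all $t$.

Suppose $(u,v)\in\mathcal H(t)$ and $(u',v')\in\mathcal H(t')$, with $t\le t'$, receive the same endpoint. Then $|v-v'|\le\eta_0$. If $t=t'$, the two holes coincide, because distinct holes have right ends more than $a$ apart. If $t<t'$, consider the moment when $(u,v)$ is erased, which precedes $t'$. Just afterwards the interval $(v-x_0,v+a)$ contains no endpoint. This interval includes $[v',v'+\eta_0]$, which contradicts (\ref{eq:anc}) for $(u',v')$.

There are at most $2r+o(r)$ endpoints at time $-T$. Therefore
\[
T\Big(\frac{\rho\tau}{3}-\frac{2KT}{n_0}\Big)\le2.
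\]
Since $T\rho\tau/3>4$, this is false for large $n_0$. \qed

\end{document}
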